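# Unstable Predictions in Quasiclassical Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what the consistent histories approach predicts when every history in the relevant set is assumed to be quasiclassical. Suppose that each present history has probability at most $2^{-n}$. We show that, under conditions met in simple models of experiments, there is an exactly consistent set whose projections differ from the original ones by at most $60/n$ in norm, which gives the past its original probabilities, and which gives a future experiment any chosen possible outcome with certainty. The order $1/n$ is optimal.

## 1. Introduction

A quantum theory of the whole universe has to explain the success of classical mechanics and of the Copenhagen rules without appealing to an outside observer. The consistent histories approach of Griffiths [1], Omnès [2], and Gell-Mann and Hartle [3] assigns probabilities to the histories of a closed system, but does so in many incompatible sets. Dowker and Kent [4] showed that it consequently fails to predict that quasiclassical physics will persist. Kent [5] then showed that assuming persistence does not help. For each outcome of an experiment, he constructed infinitely many consistent sets whose only quasiclassical history contains that outcome.

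In Kent's sets the surviving history still has its usual probability. The wrong predictions appear when the other histories are discarded, and Griffiths [6] objected that this step is illegitimate, since quasiclassicality is not an event in the set on which one could condition. The construction also leaves open a natural remedy, which is to admit only sets all of whose histories are quasiclassical.

We show here that this stronger assumption is also insufficient, if quasiclassicality is defined to within a fixed error in the projections. Our sets are exactly consistent, and every projection and branch in them is close to a familiar one. No history is discarded and no measure on sets is involved. Their ordinary probabilities can nevertheless contradict the Copenhagen predictions with certainty. We also find the order of precision which is needed to prevent this.

Several earlier results are related. Kent's contrary inferences [7] concern orthogonal propositions retrodicted from initial and final data, whereas we use no final condition. McElwaine [8] showed that small violations of consistency can add up to large violations of the probability sum rules. Strasberg, Schindler, Wang and Winter [9] showed that they can also prevent the reliable identification of histories by records. Both effects require inexact consistency, and are absent here.

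## 2. Consistent Histories

As in Ref. [5], we use a pure initial state $\psi$, branch-dependent sets, and the Heisenberg picture. The Hilbert space may have finite or infinite dimension.

A set of histories $S$ is described by a finite rooted tree, whose vertices are *partial histories* and whose terminal vertices are *complete histories*. Each non-terminal vertex $\beta$ carries a time and a projective decomposition $\{P_{\beta k}\}$ of the identity, indexed by its successors $\beta k$. Put

$$C_\emptyset=1,\qquad C_{\beta k}=P_{\beta k}C_\beta . \tag{2.1}$$

Then $C_\beta$ is the sum of the $C_\gamma$ over the complete histories $\gamma$ extending $\beta$. The set is *consistent* for $\psi$ if

$$(C_\gamma\psi,C_{\gamma'}\psi)=0 \tag{2.2}$$

for all distinct complete histories. The probability of $\beta$ is then $p(\beta)=\|C_\beta\psi\|^2$.

A history is quasiclassical, in the heuristic sense of Refs. [3, 5], if its projections describe hydrodynamic variables and most of them are almost certain given their predecessors. A quasiclassical domain is a set made up of such histories.[^1] The first requirement is normally imposed only approximately. There is good reason for this: exact hydrodynamic projections generally satisfy (2.2) only approximately, and the usual hope [4] is that slightly different projections satisfy it exactly.

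To measure such differences between sets with the same tree and times, we use

$$d(S,S')=\max_{\beta,k}\|P'_{\beta k}-P_{\beta k}\| . \tag{2.3}$$

This is a demanding notion of closeness. If $d(S,S')\le\epsilon$, corresponding projections have expectation values within $\epsilon$ of each other in *every* state. Primes on $P$, $C$ and $p$ will always refer to $S'$.

A *cut* is a collection $\mathcal A$ of partial histories such that each complete history extends, or equals, exactly one of them. We think of its members $\alpha$ as the possible histories up to the present. A unit vector $\psi'$ *matches* $\psi$ at the cut if:

* **(M1)** $(C_\gamma\xi,C_{\gamma'}\xi')=0$ for all distinct complete histories and all $\xi,\xi'\in\{\psi,\psi'\}$;
* **(M2)** for each $\alpha\in\mathcal A$, $\|C_\alpha\psi'\|=\|C_\alpha\psi\|$ and $(C_\alpha\psi,C_\alpha\psi')$ is real.

The first condition says that $S$ is consistent for all superpositions of the two states. The second says, apart from a condition on phases, that they give the same probabilities up to the present. Their later predictions may be quite different.

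For example, suppose that the projections before the cut form a consistent set and do not act on a certain unentangled spin, which is measured after the cut. Then any change in the spin's state gives a matching vector, once its overall phase is suitably chosen.

## 3. Quasiclassical Domains in Quantum Cosmology

Let us grant that a model of the universe has an exactly consistent quasiclassical domain $S$ with the usual predictions. Must a nearby exactly consistent set make nearly the same predictions?

The question is easiest when each projection specifies so much that it is individually improbable. Conjugating a set and its state by the same unitary preserves consistency and probabilities, a familiar freedom [10]. The point is that this unitary can leave all improbable propositions almost fixed.

**Proposition.** *Let $\psi,\psi'$ be any unit vectors and let $S$ be consistent for $\psi'$. Suppose that, for each projection $P$ in $S$, either $P$ or $1-P$ has expectation at most $\delta$ in both states. Then there is a unitary $W$ such that $S'=WSW^\dagger$ is consistent for $\psi$, has the probabilities which $S$ has for $\psi'$, and satisfies $d(S,S')\le\sqrt{8\delta}$.*

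*Proof.* Choose the phase of $\psi'$ so that $(\psi,\psi')\le0$, which gives $\|\psi-\psi'\|\ge\sqrt2$. Let $z$ be the unit vector along $\psi-\psi'$ and put $W=1-2|z\rangle\langle z|$. Then $W\psi'=\psi$, so $C'_\beta\psi=WC_\beta\psi'$. Moreover,
$$\|WPW^\dagger-P\|=2\|Pz\|\,\|(1-P)z\|\le 2\cdot\frac{2\sqrt\delta}{\sqrt2}. \qquad\square$$

This applies equally to branch-independent sets. However, a domain can also be built from simple questions about individual local variables, whose answers need not be improbable at all. The reflection may then move the projections a long way. Our main result covers this case, and requires only that the *histories* be improbable.

**Theorem 1.** *Let $S$ be consistent for $\psi$, and suppose that $p(\alpha)\le2^{-n}$ for every $\alpha$ in a cut $\mathcal A$, where $n\ge6$. Let $\psi'$ match $\psi$ at $\mathcal A$. Then there are a set $S'$, with the same tree and times, and a unitary $W$ with the following properties.*

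1. *$C'_\beta\psi=WC_\beta\psi'$ for every $\beta$. Hence $S'$ is exactly consistent for $\psi$, and has exactly the probabilities which $S$ has for $\psi'$. Those up to the cut are unchanged.*
2. *Each decomposition in $S'$ is a unitary conjugate of its counterpart in $S$, and $d(S,S')\le60/n$.*
3. *For every $\beta$ there is a unit vector $\psi_\beta$ in the span of $\psi,\psi'$ such that $\|C'_\beta\psi-C_\beta\psi_\beta\|\le(60/n)\|C'_\beta\psi\|$.*

The bound does not depend on the dimension, the number of times, or the number of alternatives at each time. The projections need not commute.

The idea is to carry out the reflection gradually, spreading it over the $n$ scales of probability between the root and the cut. Gradual rotation by projections is familiar from the quantum Zeno effect [11]. Logarithmic effects of the kind used below are known from triangular truncation [12] and the approximate equivalence of nests of projections [13]. Here we need a single rotation which respects an arbitrary tree and preserves consistency exactly.

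We first construct its generator on the circle $\mathbb R/\mathbb Z$. Put

$$\delta=2^{1-n},\qquad c=\frac1{2+2(n-2)\ln2},\qquad \kappa(u)=\frac{c}{\max(|u|,\delta)}\quad(|u|\le\tfrac12). \tag{3.1}$$

The kernel $\kappa$ is even and has integral one. Convolution with it is therefore a self-adjoint operator $A$ on $L^2(\mathbb R/\mathbb Z)$ which fixes the constants. Let $Q_I$ denote multiplication by the indicator function of an arc $I$.

**Lemma.**

* *(a) $\|(1-Q_I)AQ_I\|\le2\pi c$ for every arc $I$.*
* *(b) $\|AQ_I\|\le2c$ if $I$ has length at most $\delta$.*
* *(c) $\|(1-E)AE\|\le16c$ if $E$ is the orthogonal projection onto the step functions of any finite partition into arcs.*

*Proof.* We use three classical inequalities [14]. Hilbert's inequality says that the kernel $1/(x+y)$ defines an operator of norm $\pi$ on $L^2(0,\infty)$. Hardy's inequality gives, for Lipschitz $h$,
$$\int_0^a|h(x)-h(a)|^2dx\le4\int_0^ax^2|h'(x)|^2dx .$$
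The Hardy–Littlewood theorem says that the one-sided maximal functions
$$M^\pm f(s)=\sup_{u>0}\frac1u\int_0^u|f(s\pm v)|\,dv$$
satisfy $\|M^\pm f\|\le2\|f\|$ in $L^2$.[^2]

(a) The shortest path from a point inside $I$ to a point outside passes through one of its two endpoints. The kernel between these points is thus at most $c/(x+y)+c/(x'+y')$, where $x,y$ are their distances from one endpoint along the respective arcs, and $x',y'$ their distances from the other. Apply Hilbert's inequality to each term.

(b) We have $\|\kappa\|_2^2\le4c^2/\delta$. If $f$ is supported in $I$, then $\|Af\|_2\le\|\kappa\|_2\|f\|_1\le2c\|f\|_2$.

(c) Let $f=Ef$ and $h=Af$, and let $r=r(s)>0$ be the distance from $s$ to the nearest endpoint of the partition. The kernel is Lipschitz, with $\int\kappa'=0$ and $|\kappa'(u)|\le c/u^2$. Since $f$ is constant within distance $r$ of $s$,
$$h'(s)=\int_{r\le|u|\le1/2}\kappa'(u)\,[f(s-u)-f(s)]\,du .$$
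Put $F_\pm(u)=\int_0^u|f(s\pm v)|\,dv$, so that $F_\pm(r)=r|f(s)|$. Integration by parts gives
$$\int_r^\infty\frac{|f(s\pm u)|+|f(s)|}{u^2}\,du=2\int_r^\infty\frac{F_\pm(u)}{u^3}\,du\le\frac{2M^\pm f(s)}r .$$
Thus $r|h'|\le2c(M^+f+M^-f)$, and $\|rh'\|\le8c\|f\|$. Now apply Hardy's inequality to both halves of every arc. It shows that $h$ lies within $2\|rh'\|$ of the step function formed from its midpoint values. Hence $\|(1-E)h\|\le16c\|f\|$. $\square$

*Proof of Theorem 1.* By (M1) and (M2), $(\psi,\psi')$ is real. Changing the sign of $\psi'$ if necessary, we may take it to be non-positive. Write

$$\eta=\tfrac12(\psi+\psi'),\qquad\phi=\tfrac12(\psi-\psi'),$$

so that $\psi=\eta+\phi$, $\psi'=\eta-\phi$ and $\|\phi\|^2\ge\frac12$. The vectors $C_\alpha\phi$, for $\alpha\in\mathcal A$, are mutually orthogonal. Let $\mathcal K$ be their span. Every $C_\alpha\eta$ is orthogonal to $\mathcal K$: it is orthogonal to $C_\alpha\phi$ by (M2), and to the other spanning vectors by (M1). It follows that $\|C_\alpha\phi\|^2\le p(\alpha)$. The numbers

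$$\mu(\alpha)=\|C_\alpha\phi\|^2/\|\phi\|^2$$

therefore sum to one and are at most $\delta$.

Arrange arcs $I_\alpha$ of lengths $\mu(\alpha)$ around the circle in lexicographic order, ignoring those of length zero. The descendants in $\mathcal A$ of any earlier vertex $\beta$ then fill an arc $I_\beta$. The map sending $C_\alpha\phi/\|\phi\|$ to the indicator of $I_\alpha$ identifies $\mathcal K$ isometrically with a space of step functions, and sends $\phi$ to a constant.

Let $G$ be the compression of $A$ to this space, extended by zero on the orthogonal complement $\mathcal K^\perp$ in the physical Hilbert space. Define

$$W=e^{i\pi G}.$$

Since $G\phi=\phi$ and $G\eta=0$, we have $W\psi'=\psi$.

Conjugation by $W$ need not keep the projections close, because we know little about their action on most of $\mathcal K$. We therefore modify $W$ separately at each vertex. Consider a projection $\Pi=Q_IE$ with range in $\mathcal K$, where the arc $I$ is a union of arcs of the partition defining $E$. The decomposition $1-\Pi=(1-Q_I)+Q_I(1-E)$ is orthogonal, so parts (a) and (c) of the lemma give

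$$\|(1-\Pi)G\Pi\|\le\sqrt{4\pi^2+256}\;c<17.2\,c . \tag{3.2}$$

Put $B=\Pi G\Pi$ and $D=(1-\Pi)G(1-\Pi)$, and define the unitary

$$T(\Pi)=We^{-i\pi D}.$$

Since $D$ annihilates both the range of $\Pi$ and $\mathcal K^\perp$,

$$T(\Pi)\,\xi=W\xi\qquad\text{for }\xi\in\operatorname{ran}\Pi\oplus\mathcal K^\perp . \tag{3.3}$$

The operators $B$ and $D$ commute, and $\|G-B-D\|=\|(1-\Pi)G\Pi\|$. The inequality $\|e^{iX}-e^{iY}\|\le\|X-Y\|$ for self-adjoint operators therefore gives

$$\|T(\Pi)-e^{i\pi B}\|\le\pi\|(1-\Pi)G\Pi\| . \tag{3.4}$$

Suppose first that $\beta$ lies before the cut. Let $\Pi$ project onto the span of the vectors $C_{\beta k}\phi$, and put $T_\beta=T(\Pi)$. This $\Pi$ has the required form, with $I=I_\beta$ and the partition consisting of the $I_{\beta k}$ and the complement of $I_\beta$.

Each $P=P_{\beta k}$ preserves the range of $\Pi$, so commutes with $\Pi$, and acts on that range as $Q_{I_{\beta k}}$. By part (a) of the lemma, $\|[B,P]\|\le2\pi c$, and hence $\|[e^{i\pi B},P]\|\le2\pi^2c$. For any operator $X$, the norm of $[X,P]$ is the larger of the norms of its two off-diagonal blocks, and so is at most $\|X\|$. Using (3.2) and (3.4), we obtain

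$$\|T_\beta PT_\beta^\dagger-P\|=\|[T_\beta,P]\|\le(2\pi^2+17.2\pi)\,c<74c . \tag{3.5}$$

Also $C_{\beta k}\psi'=C_{\beta k}\eta-C_{\beta k}\phi$ belongs to $\mathcal K^\perp\oplus\operatorname{ran}\Pi$. By (3.3),

$$T_\beta C_{\beta k}\psi'=WC_{\beta k}\psi' . \tag{3.6}$$

Suppose next that $\beta$ equals or extends some $\alpha\in\mathcal A$. Let $\Pi$ project onto the span of $C_\alpha\phi$, and again put $T_\beta=T(\Pi)$. Part (b) of the lemma gives $\|G\Pi\|\le2c$, so (3.4) implies

$$\|T_\beta-1\|\le4\pi c . \tag{3.7}$$

By (M1), $C_\beta\psi'$ and all the $C_{\beta k}\psi'$ are orthogonal to $C_{\alpha'}\phi$ for every other $\alpha'\in\mathcal A$. They thus lie in $\operatorname{ran}\Pi\oplus\mathcal K^\perp$, and (3.6) holds here too.

Now define $S'$ by

$$P'_{\beta k}=T_\beta P_{\beta k}T_\beta^\dagger .$$

Since $74c\le60/n$ for $n\ge6$, (3.5) and (3.7) prove property 2.

Property 1 holds at the root. If it holds at $\beta$, then summing (3.6) over $k$ gives $C'_\beta\psi=T_\beta C_\beta\psi'$. Hence

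$$C'_{\beta k}\psi=T_\beta P_{\beta k}C_\beta\psi'=WC_{\beta k}\psi',$$

and property 1 follows by induction.

At and after the cut, property 3 follows from (3.3) and (3.7), with $\psi_\beta=\psi'$. Before the cut, take $\Pi$ to project onto the span of the single vector $C_\beta\phi$. Then $B=g\Pi$ for some real $g$, and (3.2)–(3.4) give

$$\|WC_\beta\phi-e^{i\pi g}C_\beta\phi\|\le17.2\pi c\,\|C_\beta\phi\| .$$

Since $C'_\beta\psi=C_\beta\eta-WC_\beta\phi$ and $\|C_\beta\phi\|\le\|C'_\beta\psi\|$, the unit vector $\psi_\beta=\eta-e^{i\pi g}\phi$ has the required property. $\square$

Matching states are plentiful. Consider first the usual idealisation in which the quasiclassical projections commute, as they do when they refer to permanent records.

**Corollary 1.** *Suppose that the projections in each history of $S$ commute, and that $p(\alpha)\le2^{-n}$ on a cut, with $n\ge6$. Let $q$ be any probability distribution on complete histories which agrees with $p$ on the cut and vanishes whenever $C_\gamma=0$. Then $q$ is the distribution of an exactly consistent set $S'$ with $d(S,S')\le60/n$.*

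*Proof.* The $C_\gamma$ are mutually orthogonal projections, so (M1) holds for all states. For each non-zero $C_\gamma$ choose a unit vector $e_\gamma$ in its range, taking $e_\gamma=C_\gamma\psi/\|C_\gamma\psi\|$ if $p(\gamma)>0$. Then $\psi'=\sum_\gamma\sqrt{q(\gamma)}\,e_\gamma$ satisfies (M2). $\square$

Thus the nearby sets allow *every* law for the future that excludes the identically impossible histories.

We can also leave our observed history entirely untouched, and allow the other projections not to commute among themselves. It is enough that unrelated chance events occur while we wait for an experiment to finish.

**Corollary 2.** *Let $S$ be consistent and let $h$ be a partial history with $p(h)>0$. Suppose that $h$ continues through a stage whose histories $\alpha$ satisfy $p(\alpha|h)\le2^{-n}$, with $n\ge6$, and then ends with a decomposition $\{F_i\}$, the same for every $\alpha$. Suppose that the $F_i$ commute with the projections of that stage, and that $i$ and $\alpha$ are independent given $h$. Let $q$ be any distribution on the outcomes with $p(i|h)>0$. Then there is an exactly consistent set $S'$, differing from $S$ only after $h$, with*

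$$d(S,S')\le60/n,\qquad p'(\alpha,i|h)=p(\alpha|h)\,q(i).$$

*Proof.* Apply Theorem 1 to the subtree starting at $h$, with initial state $\psi_0=C_h\psi/\|C_h\psi\|$. Take
$$\psi'=\sum_i\lambda_iF_i\psi_0,\qquad\lambda_i=\sqrt{q(i)/p(i|h)},$$
with $\lambda_i=0$ if $p(i|h)=0$. The class operators of the subtree satisfy $C_{\alpha i}\psi'=\lambda_iC_{\alpha i}\psi_0$. This gives (M1), and with independence it gives (M2).

The span of the old branch vectors $C_{\alpha i}\psi_0$ contains $\mathcal K$, and so is invariant under $W$. The new branch vectors therefore lie in this span, and remain orthogonal to all the branches not extending $h$. $\square$

In Corollary 2, every projection is close to its original, and the only conditional probabilities to change are those of one experiment. If the histories of $S$ are quasiclassical, so are those of $S'$, to within an additional error $60/n$. Yet the experiment may have any statistics we choose on its possible outcomes.

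Classical predictions fare no better. Kent [5] observes that a history in which a ball tunnels through a wall can be quasiclassical and have non-zero probability. Taking the $F_i$ to describe the ball's final position, Corollary 2 makes the tunnelling outcome certain. The size of the perturbation does not depend on how improbable tunnelling originally was.

One might respond by demanding greater precision. The next result shows that this works, and that the scale found in Theorem 1 is the right one.

**Theorem 2.** *Suppose that every decomposition in $S$ has two members and that $d(S,S')\le\epsilon$.*

*(a) If each history contains at most $m$ projections, the probabilities given by $S$ and $S'$ to any collection of complete histories differ by at most $\sqrt2\,m\epsilon$.*

*(b) Suppose that every history of $S$ ends with the same decomposition $\{F,1-F\}$, which commutes with all the earlier projections. Then the total probability $p'(F)$ of the corresponding final answer in $S'$ satisfies*

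$$|p'(F)-(\psi,F\psi)|\le\Big(1+2\sum_\beta\sqrt{p'(\beta0)\,p'(\beta1)}\Big)\epsilon , \tag{3.8}$$

*where the sum runs over the decompositions before the final one.*

*Proof.* (a) Pad the histories to length $m$ with trivial decompositions. Introduce orthonormal labels $|\beta\rangle$, and for vertices at depth $j$ define
$$V_j\big(|\beta\rangle\otimes\xi\big)=\sum_k|\beta k\rangle\otimes P_{\beta k}\xi .$$
These maps and their primed counterparts are isometries, and $\|V_j-V'_j\|\le\sqrt2\,\epsilon$. Hence the unit vectors $\sum_\gamma|\gamma\rangle\otimes C_\gamma\psi$ and $\sum_\gamma|\gamma\rangle\otimes C'_\gamma\psi$ are within $\sqrt2\,m\epsilon$ of each other. The expectation values of a projection in two unit vectors differ by at most the distance between them. Apply this to projections on the labels.

(b) Write $v_\beta=C'_\beta\psi$. At each earlier decomposition,
$$\|[P'_{\beta0},F]\|=\|[P'_{\beta0}-P_{\beta0},\,F-\tfrac12]\|\le\epsilon ,$$
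so $|(v_{\beta0},Fv_{\beta1})|\le\epsilon\sqrt{p'(\beta0)p'(\beta1)}$. Expand $(\psi,F\psi)$ by repeatedly substituting $v_\beta=v_{\beta0}+v_{\beta1}$, stopping just before the final decomposition. The cross terms are bounded by the second term on the right of (3.8). Replacing $F$ by its perturbed version in each remaining diagonal term costs at most $\epsilon$ in total, since the squared norms of these branch vectors sum to one. $\square$

The sum in (3.8) is at most half the maximum number of earlier questions. Questions whose answers are certain in $S'$ contribute nothing to it.

## 4. Conclusions

The simplest example displays the whole effect. Take $n\ge6$ qubits, each in the state $(|0\rangle+|1\rangle)/\sqrt2$, and one further spin prepared up. Let $S$ ask for the value of each qubit in turn, and then whether the spin is down. The last answer is certainly no. By Theorem 1 there is an exactly consistent set, asking almost the same questions, in which the $n$ qubits are still fair and independent and the last answer is certainly yes. By Theorem 2(b), the least perturbation $\epsilon_n$ which can make that answer certain obeys

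$$\frac1{n+1}\le\epsilon_n\le\frac{60}n . \tag{4.1}$$

We have not tried to optimise the constant.

Does this make the formalism contradictory? Could a criterion on the branches exclude the unwanted sets? Does the result apply to every way of choosing a preferred set?

There is no contradiction. Griffiths and Hartle [15] stress that a projection and its complement cannot both be certain, given the same data, in different consistent sets. That remains true, since our projections differ slightly from the originals. What (4.1) shows is that this agreement between sets has no stability which is uniform in the length of the histories. An answer can be impossible in one set, while in another every branch with non-zero probability gives an arbitrarily close approximation to that answer.

Nor does it help to test each branch separately, to a fixed accuracy. By property 3 of Theorem 1, each new branch vector is close, relative to its own norm, to a branch of the original set for some superposition of $\psi$ and $\psi'$. Any property shared by those branches, and stable under errors of order $1/n$, is inherited. In Riedel's list of requirements on wavefunction branches [16], effective collapse therefore has to be imposed in addition to tree structure and approximately definite macroscopic values. It fails maximally in the example above, although the tree structure is exact.

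The result does not apply to every selection rule. Our perturbations are small but generally non-local, and we have not shown that they survive a demand for exact local records [17], or criteria based on complexity [18]. We also make no claim that they are typical. A rule which specifies one set exactly escapes the argument, and Theorem 2 shows that, for $m$ binary questions, a tolerance much smaller than $1/m$ is enough.

Kent concluded that recovering quasiclassical physics requires preferred variables. The results here add a quantitative requirement. Even when the variables have been chosen, consistency is exact, and every history is quasiclassical, no fixed non-zero tolerance in the projections guarantees the standard predictions for arbitrarily long histories. The precision of the selection rule must increase with the amount of branching it describes.

[^1]: Domains are sometimes also required to be complete, meaning that they admit no non-trivial consistent extension. Our results hold whether or not $S$ is complete. In Theorem 1, conjugation by $W$ identifies the consistent continuations of $S$ for $\psi'$ with those of $S'$ for $\psi$.

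[^2]: The same constant holds for periodic functions. Restrict the supremum to $u\le U$, apply the inequality on the line to a large number of periods, and let first that number and then $U$ tend to infinity.

## References

[1] R. B. Griffiths, *J. Stat. Phys.* **36** (1984) 219.

[2] R. Omnès, *J. Stat. Phys.* **53** (1988) 893.

[3] M. Gell-Mann and J. B. Hartle, in *Complexity, Entropy, and the Physics of Information*, W. Zurek (ed.), Addison-Wesley (1990); *Phys. Rev. D* **47** (1993) 3345.

[4] F. Dowker and A. Kent, *J. Stat. Phys.* **82** (1996) 1575.

[5] A. Kent, "Quasiclassical Dynamics in a Closed Quantum System", *Phys. Rev. A* **54** (1996) 4670; gr-qc/9512023.

[6] R. B. Griffiths, "Choice of Consistent Family, and Quantum Incompatibility", *Phys. Rev. A* **57** (1998) 1604; quant-ph/9708028.

[7] A. Kent, *Phys. Rev. Lett.* **78** (1997) 2874.

[8] J. N. McElwaine, *Phys. Rev. A* **53** (1996) 2021; quant-ph/9506034.

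[9] P. Strasberg, J. Schindler, J. Wang and A. Winter, "Approximate Decoherence, Recoherence and Records in Isolated Quantum Systems", arXiv:2601.19703.

[10] M. Gell-Mann and J. B. Hartle, "Equivalent Sets of Histories and Multiple Quasiclassical Realms", gr-qc/9404013.

[11] Y. Aharonov and M. Vardi, *Phys. Rev. D* **21** (1980) 2235.

[12] S. Kwapień and A. Pełczyński, *Studia Math.* **34** (1970) 43.

[13] N. T. Andersen, *J. Funct. Anal.* **38** (1980) 366; K. R. Davidson, *Proc. Amer. Math. Soc.* **97** (1986) 655.

[14] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press (1952), Chapters IX and X.

[15] R. B. Griffiths and J. B. Hartle, "Comment on 'Consistent Sets Yield Contrary Inferences in Quantum Theory'", gr-qc/9710025.

[16] C. J. Riedel, "Wavefunction branches demand a definition!", arXiv:2506.15663.

[17] C. J. Riedel, W. H. Zurek and M. Zwolak, *Phys. Rev. A* **93** (2016) 032126; C. J. Riedel, *Phys. Rev. Lett.* **118** (2017) 120402.

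[18] D. Weingarten, *Found. Phys.* **52** (2022) 45; J. K. Taylor and I. P. McCulloch, *Quantum* **9** (2025) 1670.
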